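\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\dist}{dist}

\title[Pinned billiard balls]{A short proof of the collision bound\\ for pinned billiard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athreya, Burdzy and Duarte bounded the number of pseudo-collisions of $n$ pinned balls in $\R^d$ in terms of $n$, $d$ and a rigidity index of the configuration. We give a short, self-contained proof of their theorem, consisting of one inequality for orbits of foldings and an induction. The proof gives more: $n$ balls with $m\geq 1$ contacts undergo fewer than $2(8n^3)^{m-1}$ collisions, wherever they are pinned.
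\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of \cite{ABD}, an upper bound for the number of collisions in a static version of the hard ball model. Earlier proofs, and the ideas that we borrow, are discussed in Section \ref{review}.

\subsection{Pinned balls}
Fix non-overlapping unit balls in $\R^d$ and attach a vector, called a pseudo-velocity, to each of them. Pairs of touching balls are then selected one after another, in an arbitrary order. When the pseudo-velocities of the selected pair would drive the two balls into each other, they are updated by the law of elastic collision. The centers never move.

The bound involves the kissing number $\tau_d$ and the ``index of approximate rigidity'' $\alpha(\bF)\in(0,1]$ of the configuration $\bF$. Both are defined in Section \ref{prelim}.

\begin{theorem}[{\cite[Thms.~1.1 and 6.3]{ABD}}]\label{intro}
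The number of collisions in a family $\bF$ of $n$ pinned balls in $\R^d$ does not exceed
$\left(2^{21/2}dn^5/\alpha(\bF)\right)^{\tau_d n/2-1}$.
\end{theorem}

We will obtain this with $16n^3$ in place of $2^{21/2}dn^5/\alpha(\bF)$. The precise statement is Theorem \ref{main}.

\subsection{Foldings}
As observed in \cite{ABD}, a collision acts on the vector of all pseudo-velocities as a \emph{folding}: a map which fixes a half-space and reflects the complement into it. Join the successive points of an orbit of foldings by segments. We will show that every vertex of this polygonal line is far from one of the creases, where ``far'' means a fixed fraction of the length of the whole line. The line can therefore be cut into a bounded number of pieces, each of which misses a crease, and induction on the number of creases applies.

\subsection{Collision bounds---historical review}\label{review}
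Finitely many moving hard balls in $\R^d$ collide only finitely many times \cite{Vas}. A bound independent of the initial conditions was proved in \cite{BFK}, and improved for identical balls in a fixed dimension in \cite{Bur}. Examples with exponentially many collisions appear in \cite{BI} for $d\geq 3$ and in \cite{Qiu} for $d=2$.

The outline of our argument comes from Sinai's work on billiards in polyhedral cones \cite{Sin} (see also \cite{Sev}), in the form given by Chen \cite[Sect.~2]{Chen}. There one measures the length of the polygonal line of velocities against a vector inside the cone, notes that a short piece of the line cannot cross all walls, and uses induction on the number of walls. Chen assumes that the unit normals $h_k$ are linearly independent, projects on their span, and estimates the constant $\min_{|v|=1}\max_k|v\cdot h_k|$. The normals arising from pinned balls need not be independent.

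In \cite{ABD}, the index $\alpha(\bF)$ takes over the role of that constant. The proof given there combines a finiteness theorem obtained by compactness, three lemmas on convex subsets of the sphere, and a stopping time construction for a monotone functional. Up to normalization, that functional is our $y\cdot v$ below, and it goes back to \cite{Vas,Ill}.

The closest earlier work is by Burdzy and Duarte \cite{BD}, who were the first to remove $\alpha(\bF)$ from the bound. Their induction step \cite[Lemma 4.2]{BD} has three parts. A geometric argument by contradiction shows that every point of an orbit is far from some crease, on the scale of the initial distance to the intersection of the half-spaces. A trigonometric computation, with two cases, estimates the progress of the orbit. A recursive construction of stopping times then counts the jumps. The case of two half-spaces needs a separate lemma.

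Our contribution is Lemma \ref{far}. It is a statement of the same kind as the first of these three parts, but its scale is the length of the orbit. With this choice it follows from conservation of energy and the Cauchy--Schwarz inequality, paired much as in Novikoff's analysis of the perceptron \cite{Nov}, and the rest of the proof is a subdivision of an interval into equal parts. No projection, non-degeneracy constant, compactness argument or stopping time is needed, and no result from the papers above is assumed.

\subsection{Organization of the paper}
Section \ref{fold} contains the estimate for foldings, which is the heart of the proof. Section \ref{prelim} defines the model. Section \ref{pinned} derives the collision bound and compares it with earlier ones.

\section{Foldings}\label{fold}

Let $h_1,\dots,h_m$, $m\geq1$, be unit vectors in a Euclidean space. The folding $\calF_k$ relative to the half-space $\{v: v\cdot h_k\geq0\}$ is given by
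\begin{align*}
\calF_k(v)=
\begin{cases}
v & \text{if } v\cdot h_k\geq 0,\\
v-2(v\cdot h_k)h_k & \text{if } v\cdot h_k<0.
\end{cases}
\end{align*}
In the second case we call the passage from $v$ to $\calF_k(v)$ a \emph{jump along $h_k$}. Such a jump preserves $|v|$, adds a positive multiple of $h_k$ to $v$, and changes the sign of $v\cdot h_k$ from negative to positive. Throughout this section we assume that there is a vector $y$ with
\begin{align}\label{y}
y\cdot h_k\geq 1,\qquad k=1,\dots,m.
\end{align}

A \emph{chain} is a finite sequence $v(0),\dots,v(N)$ in which each term after the first is obtained from its predecessor by a jump. We write
\begin{align*}
\ell(t)=\sum_{j=1}^t|v(j)-v(j-1)|,\qquad L=\ell(N),
\end{align*}
for the length of the chain up to time $t$ and for its total length.

\begin{lemma}\label{far}
Every term $v(s)$ of a chain satisfies $\max_k|v(s)\cdot h_k|\geq L/(4|y|^2)$.
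\end{lemma}

\begin{proof}
We may assume that $L>0$. Let $\mu=\max_k|v(s)\cdot h_k|$, and choose $t\in\{0,N\}$ so that $\lambda:=|\ell(t)-\ell(s)|\geq L/2$. Adding up the jumps between times $s$ and $t$, we get
\begin{align*}
v(t)-v(s)=\pm\sum_k a_kh_k,\qquad\text{where } a_k\geq0 \text{ and } \sum_k a_k=\lambda.
\end{align*}
Taking the inner product with $y$ gives $\lambda\leq|y|\,|v(t)-v(s)|$. Since $|v(t)|=|v(s)|$,
\begin{align}\label{key}
\frac{\lambda^2}{|y|^2}\leq|v(t)-v(s)|^2=2\,v(s)\cdot\big(v(s)-v(t)\big)\leq2\mu\lambda.
\end{align}
Hence $\mu\geq\lambda/(2|y|^2)\geq L/(4|y|^2)$.
\end{proof}

\begin{theorem}\label{chain}
If $K>4|y|^2$ is an integer then every chain has at most $2K^{m-1}$ terms.
\end{theorem}

\begin{proof}
We use induction on $m$. For $m=1$, no jump can follow the first one, so there are at most two terms.

Let $m\geq2$ and consider a chain with $L>0$. Partition $[0,L]$ into $K$ intervals of length $L/K$, and group the terms $v(t)$ according to the interval containing $\ell(t)$. A non-empty group consists of consecutive terms, so it is a chain, and it lies within distance $L/K$ of its first term $v(s)$. By Lemma \ref{far}, applied to the whole chain, $|v(s)\cdot h_k|>L/K$ for some $k$. Thus $v(t)\cdot h_k$ has constant sign in the group, and no jump within the group is along $h_k$. By the induction hypothesis for the other $m-1$ vectors, the group has at most $2K^{m-2}$ terms. There are at most $K$ groups.
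\end{proof}

\section{Pinned balls: preliminaries}\label{prelim}

We use the model of \cite[Sect.~3]{ABD}. Let $\bF$ be a family of $n\geq3$ unit balls in $\R^d$, $d\geq 1$, with disjoint interiors and centers $x_1,\dots,x_n$. Its \emph{contact graph} has vertices $1,\dots,n$ and edge set $\calE$, consisting of the unordered pairs $ij$ with $|x_i-x_j|=2$. Put $m=|\calE|$. We assume that $m\geq1$, since otherwise nothing collides.

The state of the system is the vector $v=(v_1,\dots,v_n)\in\R^{nd}$ of pseudo-velocities. For $ij\in\calE$, let $u=(x_i-x_j)/2$. If $(v_i-v_j)\cdot u\geq0$ then $\calT_{ij}(v)=v$. Otherwise $\calT_{ij}(v)$ is obtained from $v$ by the substitutions
\begin{align}\label{rule}
v_i\mapsto v_i-\big((v_i-v_j)\cdot u\big)u,\qquad
v_j\mapsto v_j+\big((v_i-v_j)\cdot u\big)u.
\end{align}
Given $v(0)\in\R^{nd}$ and any sequence $\gamma_1,\gamma_2,\dots$ in $\calE$, let $v(t)=\calT_{\gamma_t}(v(t-1))$ for $t\geq1$. A \emph{collision} is a time $t$ with $v(t)\neq v(t-1)$.

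Let $z_{ij}\in\R^{nd}$ be the unit vector whose $i$-th block is $u/\sqrt2$, whose $j$-th block is $-u/\sqrt2$, and whose other blocks vanish. Then
\begin{align}\label{z}
v\cdot z_{ij}=(v_i-v_j)\cdot u/\sqrt2,
\end{align}
so \eqref{rule} reads $v\mapsto v-2(v\cdot z_{ij})z_{ij}$, and it is applied exactly when $v\cdot z_{ij}<0$. In other words, the collisions are the jumps along the $m$ vectors $z_{ij}$.

\subsection{Kissing number}
The number $\tau_d$ is the largest number of non-overlapping unit balls in $\R^d$ that can touch a given unit ball. Clearly $\tau_d\geq2$. Each vertex of the contact graph has degree at most $\tau_d$, so $m\leq\tau_dn/2$.

\subsection{Approximate rigidity}
The index $\alpha(\bF)$ is the smallest non-zero value of $\dist(z_e,\operatorname{span}\{z_f:f\in\calE'\})$ over all $e\in\calE$ and $\calE'\subset\calE\setminus\{e\}$. We only need the fact that $\alpha(\bF)\leq1$, which holds because $|z_e|=1$.

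\section{Collision number estimate}\label{pinned}

We now prove Theorem \ref{intro} in a stronger form.

\begin{theorem}\label{main}
For every $v(0)$ and every sequence $(\gamma_t)$, the number $\Lambda$ of collisions satisfies
\begin{align}\label{bound}
\Lambda+1\leq2\,(8n^3)^{m-1}\leq(16n^3)^{\tau_dn/2-1}
\leq\left(\frac{2^{21/2}dn^5}{\alpha(\bF)}\right)^{\tau_dn/2-1}.
\end{align}
In particular, these bounds apply to the number of distinct vectors among $v(t)$, $t\geq0$.
\end{theorem}

\begin{proof}
Choose one vertex in each connected component of the contact graph, and let $c(i)$ be the vertex chosen in the component of $i$. Define $y=(y_1,\dots,y_n)$ by $y_i=(x_i-x_{c(i)})/\sqrt2$. If $ij\in\calE$ then $c(i)=c(j)$, so \eqref{z} gives
\begin{align*}
y\cdot z_{ij}=|x_i-x_j|^2/4=1.
\end{align*}
Thus \eqref{y} holds. A path with at most $n-1$ edges joins $i$ to $c(i)$, so $|y_i|\leq\sqrt2\,(n-1)$ and $4|y|^2<8n^3$.

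The vector $v(0)$ and the states after the first $N$ collisions form a chain with $N+1$ terms, for any finite $N\leq\Lambda$. Theorem \ref{chain} with $K=8n^3$ therefore gives the first inequality in \eqref{bound}. The second holds because $\tau_dn/2-1\geq\max(m-1,1)$, and the third because $\alpha(\bF)\leq1$.
\end{proof}

\begin{remark}
(i) If the contact graph is a tree, \eqref{bound} gives $\Lambda<2(8n^3)^{n-2}$. For $d=2$ we have $\tau_2=6$, so $\Lambda<2(8n^3)^{3n-1}$ for every configuration of discs. These estimates improve both parts of \cite[Cor.~6.4]{ABD}, and require no lower bound for $\alpha(\bF)$.

(ii) Let $q=\frac n2\min(\tau_d,n)$, so that $q\geq\max(m,3)$. The bound of \cite[Thm.~2.2]{BD} is $2^{16q-27}n^{(15q-27)/2}$. From \eqref{bound} we get the smaller bound $2^{3q-2}n^{3q-3}$.

(iii) The argument also covers the setting of \cite[Sect.~4]{BD}, even for affine half-spaces $\{v:v\cdot h_k\geq b_k\}$. Suppose that their intersection contains a ball with center $w$ and radius $r$, and that $|v(0)-w|\leq1$. The midpoint of a jump from $v$ to $v'$ along $h_k$ lies on the crease, so for every point $p$,
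\begin{align*}
|v-p|^2-|v'-p|^2=2\,|v'-v|\,(p\cdot h_k-b_k).
\end{align*}
Taking $p=w$ shows that the chain stays within distance $1$ of $w$. Now sum the identity over the jumps between times $s$ and $t$. For $p=w$ this gives
\begin{align*}
2r\lambda\leq\big|\,|v(s)-w|^2-|v(t)-w|^2\big|\leq2|v(t)-v(s)|.
\end{align*}
For $p=v(s)$ it gives $|v(t)-v(s)|^2\leq2\mu\lambda$, where now $\mu=\max_k|v(s)\cdot h_k-b_k|$. So the outer inequality of \eqref{key} holds with $1/r$ in place of $|y|$. The same induction shows that there are fewer than $2K^{m-1}$ jumps, for any integer $K>4/r^2$. For $m\geq3$ and $0<r<1$, this improves the bound $2\pi\,308^{m-2}r^{-5(m-2)-1}$ of \cite[Thm.~4.4]{BD}.
\end{remark}

\end{document}
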